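\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Hy}{{\bf H}^3}
\newcommand{\C}{{\bf C}}
\newcommand{\rs}{\widehat{\bf C}}
\newcommand{\hG}{\widehat\Gamma}
\newcommand{\hN}{\widehat N}
\newcommand{\tV}{\widetilde{\cal V}}
\newcommand{\tC}{\widetilde{\cal C}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\rank}{rank}

\title{Unwrapping the visual core of an algebraic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In this paper we extend Anderson and Canary's embedding theorem for visual cores to arbitrary algebraic limits. The visual core ${\cal V}(N)$ of $N=\Hy/\Gamma$ consists of the points from which no component of the domain of discontinuity occupies more than half of the visual sphere. Anderson and Canary \cite{vis} proved that the visual core of an algebraic limit embeds in the geometric limit, provided that the algebraic limit is a generalized web group. They also noted that, by the examples in \cite{books}, this hypothesis cannot simply be deleted.

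We show that every failure to embed is caused by the way the groups in the sequence are marked. Let ${\cal D}(G)$ be the space of discrete faithful representations of $G$ into ${\rm PSL}_2(\C)$.

\medskip\noindent
{\bf Theorem \ref{main}:} {\em Let $G$ be finitely generated, torsion-free and non-abelian. Suppose that $\{\rho_j\}\subset{\cal D}(G)$ has algebraic limit $\rho$ and that $\{\rho_j(G)\}$ has geometric limit $\hG$. After passing to a subsequence, there are automorphisms $\phi_j$ of $G$ such that $\{\rho_j\circ\phi_j\}$ converges to some $\rho'\in{\cal D}(G)$, and the visual core of $\Hy/\rho'(G)$ embeds in $\Hy/\hG$ under the covering map. Whenever $\rho(H)$ is a generalized web subgroup of $\rho(G)$, the restrictions $\rho|_H$ and $\rho'|_H$ are conjugate by an element of $\hG$.}
\medskip

The automorphisms change neither the groups $\rho_j(G)$ nor their geometric limit. Taking $H=G$ recovers the theorem of \cite{vis}.

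When the limit set of $\Gamma=\rho(G)$ is connected, for instance when $G$ is freely indecomposable, no subsequence is needed. In that case we also determine exactly what happens for the original marking. Let $P$ be the set of parabolic fixed points $p$ whose stabilizer $\Gamma_p$ has rank one and whose stabilizer $\hG_p$ has rank two. Put such a point at $\infty$, with $\Gamma_p$ acting by horizontal translations. We will see that the domain of discontinuity of $\Gamma$ has components $\Delta^+$ and $\Delta^-$ containing an upper and a lower half-plane. Set
\begin{equation}\label{width}
w(p)=\frac{\area\big((\C-(\Delta^+\cup\Delta^-))/\Gamma_p\big)}{\area(\C/\hG_p)}.
\end{equation}

\noindent
{\bf Theorem \ref{mult}:} {\em Suppose that $\Gamma$ has connected limit set. Then the covering map $\pi:N\to\Hy/\hG$ embeds ${\cal V}(N)$ if and only if $w(p)<1$ for all $p\in P$. If ${\cal V}(N)$ is non-empty, the largest number of points in a fibre of $\pi|_{{\cal V}(N)}$ is $1+\max_{p\in P}\lfloor w(p)\rfloor$, where the maximum is $0$ if $P$ is empty.}
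\medskip

The inequality $w(p)<1$ is automatic unless $p$ is a cut point of the limit set, so this result also contains the theorem of \cite{vis}.

The closest earlier results concern convex cores and compact cores. Anderson, Canary, Culler and Shalen \cite{accs} embedded the convex core of a maximal cusp. Wrapping around a rank two cusp was discovered in \cite{books}, and was described for surface groups by McMullen \cite{mcm}. Anderson, Canary and McCullough \cite{acm} analyzed it for manifolds with incompressible boundary; see also the uniform cores of \cite{bbcm}. For surface groups, Brock, Bromberg, Canary and Lecuire \cite{bbcl} showed that a compact core embeds exactly when there is no wrapping, and they removed wrapping by Dehn twists. Section \ref{twisting} follows that idea.

When the limit set is disconnected, there is a second obstruction, which we illustrate at the end of Section \ref{wrapping}. Sections \ref{factors} and \ref{klein} remove it. The argument is modelled on Stallings' folding \cite{stallings}, and uses Bowditch's bound \cite{bow} on embedded balls in convex cores.

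\section{Algebraic and geometric limits}\label{limits}

We first fix notation and reduce the embedding problem to a question about limit sets. For a Kleinian group $\Gamma$, we write $\Lambda(\Gamma)$ for the limit set, $\Omega(\Gamma)$ for its complement in $\rs$, and $\tC(\Gamma)$ for its convex hull. The stabilizer in $\Gamma$ of an object $x$ is $\Gamma_x$. Let $h_X(x)$ be the visual measure of $X\subset\rs$ at $x\in\Hy$, normalized to have total mass one. The {\em visual hull} is
\[\tV(\Gamma)=\{x\in\Hy\mid h_\Delta(x)\le\tfrac12\text{ for every component $\Delta$ of }\Omega(\Gamma)\},\]
and ${\cal V}(\Hy/\Gamma)=\tV(\Gamma)/\Gamma$. It is a closed subset of the convex core \cite{vis}. A {\em generalized web group} is a finitely generated Kleinian group whose domain of discontinuity is non-empty and has only Jordan domains as components. Its limit set is connected and has no cut points.

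Throughout, $G$, $\{\rho_j\}$, $\rho$ and $\hG$ are as in the introduction. Thus $\rho_j(g)\to\rho(g)$ for each $g$, every element of $\hG$ is a limit of elements of the $\rho_j(G)$, and all accumulation points of such sequences lie in $\hG$. We use $\rho$ to identify $G$ with $\Gamma=\rho(G)$. We write $\Lambda=\Lambda(\Gamma)$ and $\Omega=\Omega(\Gamma)$, and let $\pi:N=\Hy/\Gamma\to\hN=\Hy/\hG$ be the covering map.

We use the following standard facts \cite{jm}. The space ${\cal D}(G)$ is closed, and $\hG$ is discrete and torsion-free. An element of $\hG$ with a non-zero power in $\Gamma$ lies in $\Gamma$. For each $\gamma\in\hG$ there are elements $\gamma^{(j)}\in\Gamma$ with $\rho_j(\gamma^{(j)})\to\gamma$, and any two such sequences eventually agree. Hence
\[(\beta\gamma)^{(j)}=\beta^{(j)}\gamma^{(j)}\quad\text{and}\quad g^{(j)}=g\quad(g\in\Gamma)\]
for large $j$.

The next statement consists of Propositions 4.2 and 5.2 of \cite{cores} (see also Propositions 3.7 and 3.8 of \cite{acm}). Their tameness hypothesis holds by \cite{agol,cg}. As usual, $N^0$ is the complement in $N$ of disjoint standard neighborhoods of its cusps. An end of $N^0$ is {\em geometrically infinite} if all of its neighborhoods meet the convex core.

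\begin{theorem}[Anderson--Canary]\label{known}
If $\gamma\in\hG-\Gamma$, then $\Lambda\cap\gamma\Lambda=\Lambda(\Gamma\cap\gamma\Gamma\gamma^{-1})$, and this set has at most one point. Each geometrically infinite end of $N^0$ has a neighborhood on which $\pi$ is injective.
\end{theorem}

A family of subsets of $\rs$ is {\em null} if, for each $\epsilon>0$, only finitely many members have spherical diameter greater than $\epsilon$. A family whose convex hulls are locally finite in $\Hy$ is null. Let $P$ be as in the introduction. It has finitely many $\Gamma$-orbits, since $N$ has finitely many cusps.

\begin{lemma}\label{touch}
{\rm (1)} The restriction of $\pi$ to the convex core is proper, and the sets $\gamma\Lambda$, for $\gamma\Gamma\in\hG/\Gamma$, form a null family.

{\rm (2)} If $\gamma\in\hG-\Gamma$ and $p\in\Lambda\cap\gamma\Lambda$, then $p\in P$ and $\gamma\in\hG_p\Gamma$.

{\rm (3)} If $p\in P$, then $\hG_p/\Gamma_p$ is infinite cyclic, and each $\delta\in\hG_p$ has $\delta^{(j)}\in\Gamma_p$ for large $j$.
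\end{lemma}

\begin{proof}[Proof of Lemma \ref{touch}]
Suppose that points $x_n$ of the convex core leave every compact set while $\pi(x_n)\to x$. Choose $x_n'\in\pi^{-1}(x)$ with $d(x_n,x'_n)\to0$. The injectivity radius is bounded below at these points. So, for small enough cusp neighborhoods, subsequences of $\{x_n\}$ and $\{x_n'\}$ exit the same end of $N^0$. That end is geometrically infinite, contrary to Theorem \ref{known}. This proves properness, which says that the translates of $\tC(\Gamma)$ are locally finite. Thus (1) holds.

In (2), Theorem \ref{known} gives a parabolic $a=\gamma b\gamma^{-1}$ fixing $p$, with $a,b\in\Gamma$. Then $a=gbg^{-1}$, where $g=\gamma^{(j)}$ and $j$ is large. So $\gamma g^{-1}$ commutes with $a$ and lies in $\hG_p-\Gamma_p$. As $\hG_p/\Gamma_p$ is torsion-free, $p\in P$. Torsion-freeness also gives the first claim in (3). The second holds because $\delta^{(j)}$ eventually commutes with $\Gamma_p$.
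\end{proof}

A closed set $X$ {\em separates} a set $Y$ if $Y$ meets two components of the complement of $X$. We say that $\Gamma$ is {\em unwrapped} in $\hG$ if no set $\gamma\Lambda$ with $\gamma\in\hG-\Gamma$ separates $\Lambda$. The harmonic measure argument of \cite{vis} needs only this property.

\begin{proposition}\label{embed}
If $\gamma\in\hG-\Gamma$ and neither of $\Lambda$ and $\gamma\Lambda$ separates the other, then $\tV(\Gamma)$ and $\gamma\tV(\Gamma)$ are disjoint. In particular, if $\Gamma$ is unwrapped, then $\pi$ embeds ${\cal V}(N)$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{embed}]
Let $Q=\Lambda\cap\gamma\Lambda$. There are components $\Delta$ of $\Omega$ and $\Delta'$ of $\gamma\Omega$ with $\gamma\Lambda-Q\subset\Delta$ and $\Lambda-Q\subset\Delta'$. The complement of $\Delta\cup\Delta'$ in $\rs-Q$ is the open set $(\Omega-\Delta)\cap(\gamma\Omega-\Delta')$. Since $\rs-Q$ is connected, $\Delta$ and $\Delta'$ cover it and overlap. Hence $h_\Delta+h_{\Delta'}>1$ everywhere, and the hulls are disjoint. If $\Gamma$ is unwrapped, $\pi$ is therefore injective on ${\cal V}(N)$, and it is proper there by Lemma \ref{touch}.
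\end{proof}

\section{The visual core and wrapping}\label{wrapping}

In this section we count the sheets of $\pi$ on the visual core when $\Lambda$ is connected. By a theorem of Mj \cite{mj}, $\Lambda$ is then locally connected.

Fix $p\in P$. Choose coordinates so that $p=\infty$, the group $\Gamma_p$ is generated by $z\mapsto z+1$, and $\hG_p$ is generated by $\Gamma_p$ and a translation $\delta$ with imaginary part $\eta>0$. The set $\Lambda-\{p\}$ lies in a horizontal strip. Otherwise infinitely many of the sets $\delta^n\Lambda$, all of which contain $\infty$, would meet a fixed parallelogram, contrary to Lemma \ref{touch}(1).

A {\em band} is a non-empty, closed, arcwise connected, $\Gamma_p$-invariant subset of a horizontal strip. The complement of a band $X$ has distinct components $X^+$ and $X^-$ containing an upper and a lower half-plane. For large $s$, let $R_s$ be the rectangle $[0,1]\times[-s,s]$ and set
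\[y^+(X)=s-\area(X^+\cap R_s),\qquad y^-(X)=\area(X^-\cap R_s)-s.\]
These numbers do not depend on $s$, and they bound an interval $I(X)=[y^-(X),y^+(X)]$. Note that $I(\delta X)=I(X)+\eta$, and that $X\subset Y$ implies $I(X)\subset I(Y)$.

Let $X$ and $Y$ be disjoint bands. The connected set $X^+\cup X\cup X^-$ must meet $Y$, so $Y$ lies in $X^+$ or in $X^-$. If $Y\subset X^+$, then the connected set $\C-X^+$ lies in $Y^-$. Thus $X\subset Y^-$, and
\[y^-(Y)-y^+(X)=\area(X^+\cap Y^-\cap R_s)>0.\]
We then say that $Y$ is {\em above} $X$. So disjoint bands have disjoint intervals, and are ordered as their intervals are.

\begin{lemma}\label{bands}
{\rm (1)} The set $\Lambda-\{p\}$ has finitely many components, and each is a band.

{\rm (2)} The number $w(p)$ is not a positive integer. If $n>w(p)$, then neither of $\Lambda$ and $\delta^n\Lambda$ separates the other.

{\rm (3)} If some half-open interval of length $\eta$ meets $I(E)$ for every component $E$ of $\Lambda-\{p\}$, then $w(p)<1$. In particular, this holds if $\Lambda-\{p\}$ is connected.
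\end{lemma}

\begin{proof}[Proof of Lemma \ref{bands}]
The set $(\Lambda-\{p\})/\Gamma_p$ is compact and locally connected, so it has finitely many components. A component $E$ of $\Lambda-\{p\}$ covers one of these. Since $E$ is open in the connected set $\Lambda$, it is not compact. Its image in the cylinder $\C/\Gamma_p$ therefore contains an essential loop, and hence an essential simple closed curve. So $E$ is $\Gamma_p$-invariant, which proves (1).

List the components as $E_1,\dots,E_k$, from bottom to top. Then $\Delta^+=E_k^+$ and $\Delta^-=E_1^-$ are components of $\Omega$, and
\[w(p)=\big(y^+(E_k)-y^-(E_1)\big)/\eta.\]
For $n\ge1$, the bands $\delta^nE_1$ and $E_k$ are disjoint by Theorem \ref{known}. If $E_k$ is above $\delta^nE_1$, then $n<w(p)$. If $\delta^nE_1$ is above $E_k$, then $n>w(p)$, and moreover $\delta^n\Lambda-\{p\}\subset\Delta^+$ and $\Lambda-\{p\}\subset\delta^n\Delta^-$. This proves (2). In (3), some point of $I(\delta E_1)$ exceeds some point of $I(E_k)$, so $\delta E_1$ is above $E_k$.
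\end{proof}

\begin{theorem}\label{mult}
Suppose that $\Lambda$ is connected. Then $\pi$ embeds ${\cal V}(N)$ if and only if $w(p)<1$ for all $p\in P$, and this holds if and only if $\Gamma$ is unwrapped. If ${\cal V}(N)$ is non-empty, the largest number of points in a fibre of $\pi|_{{\cal V}(N)}$ is $1+\max_{p\in P}\lfloor w(p)\rfloor$, where the maximum is $0$ if $P$ is empty.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{mult}]
We begin with the lower bound. Use the coordinates above, and write $y^+=y^+(E_k)$ and $y^-=y^-(E_1)$. The visual measure at the point $(z,t)$ of upper half-space has density
\[\frac{t^2}{\pi(t^2+|\zeta-z|^2)^2}.\]
Its integral over a fixed horizontal line is asymptotic to $1/(2t)$ as $t\to\infty$. Let $y={\rm Im}\,z$. The indicator functions of $\Delta^+$ and of $\{{\rm Im}\,\zeta>y\}$ differ by a periodic function, supported in a strip, whose integral over one period is $y-y^+$. Summing over periods, and treating $\Delta^-$ in the same way, we obtain
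\begin{equation}\label{asym}
h_{\Delta^\pm}(z,t)=\frac12\pm\frac{y-y^\pm}{2t}+o(1/t).
\end{equation}
The other components have total measure tending to zero. So if $y^-<y<y^+$, then $(z,t)\in\tV(\Gamma)$ for large $t$. If $1\le n<w(p)$, we can therefore find $x$ with $x,\delta x,\dots,\delta^nx$ all in $\tV(\Gamma)$. These project to $n+1$ points of one fibre. By Lemma \ref{bands}(2), this gives the lower bound.

Conversely, a fibre with $m\ge2$ points gives $m$ distinct cosets $\gamma_i\Gamma$ for which the sets $\gamma_i\tV(\Gamma)$ share a point. Disjoint continua do not separate each other, so the sets $\gamma_i\Lambda$ meet pairwise, by Proposition \ref{embed}.

We claim that they all meet at one point. If not, three of them meet pairwise in three distinct points. By Lemma \ref{touch}(2), we may translate them to be $\Lambda$, $\alpha\Lambda$ and $\alpha\beta\Lambda=\gamma\Lambda$, where $\alpha,\beta,\gamma\in\hG-\Gamma$ fix points $p,q,r\in P$ respectively, and $q\ne p\ne r$. Then $\alpha\beta=\gamma g$ for some $g\in\Gamma$, so
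\[\alpha^{(j)}\beta^{(j)}=\gamma^{(j)}g\]
for large $j$. The three sequences diverge in the parabolic groups $\Gamma_p$, $\Gamma_q$ and $\Gamma_r$. At a point other than $q$ and $g^{-1}r$, the left side tends to $p$ and the right side tends to $r$. This contradiction proves the claim.

We may thus assume that $\gamma_i=\delta^{n_i}$ for a single $p\in P$. Lemma \ref{bands}(2) and Proposition \ref{embed} give $|n_i-n_l|<w(p)$, so $m\le1+\lfloor w(p)\rfloor$.

Finally, if all $w(p)<1$, then $\Gamma$ is unwrapped by Lemmas \ref{touch}(2) and \ref{bands}(2). If $\Gamma$ is unwrapped, then ${\cal V}(N)$ embeds. If ${\cal V}(N)$ embeds, then all $w(p)<1$ by the lower bound.
\end{proof}

\noindent{\bf Remarks:}
(1) By (\ref{asym}), if $P$ is non-empty, then injectivity fails as soon as the constant $\frac12$ in the definition of the visual core is increased.

(2) If $\Lambda$ is disconnected, the visual core may fail to embed even though no component of $\Lambda$ has a cut point. Let $X=\{\,||z|-1|<10^{-4}\}$. By residual finiteness, there is a closed surface group $A$ preserving the unit disk whose non-trivial elements all map $\rs-X$ into $X$. Let $B$ be its conjugate by $z\mapsto0.999z$. Put
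\[c_j(z)=e^{2\pi i/(j-i)}z+3,\qquad c(z)=z+3,\qquad\delta(z)=z+3i.\]
This is J\o rgensen's example (see \cite{jm}): $c_j\to c$, $c_j^j\to\delta$, and $\langle c_j\rangle$ converges geometrically to $\langle c,\delta\rangle$. For large $j$, each non-trivial power of $c_j$ moves $\{|z|\le1.1\}$ off itself. By ping-pong, $\langle A,B,c_j\rangle$ is then discrete and equals $A*B*\langle c_j\rangle$. Mark it as $A*c_j^jBc_j^{-j}*\langle c_j\rangle$.

The algebraic limit is the Klein combination $\Gamma=A*\delta B\delta^{-1}*\langle c\rangle$, so the components of $\Lambda$ are circles and points. Any geometric limit contains $\delta\notin\Gamma$. The point $x=(0,1)$ lies in $\tV(\Gamma)$, because $\Lambda$ contains the unit circle. The set $\delta^{-1}\Lambda$ contains the circles $|z|=0.999$ and $|z+3i|=1$. At $x$, the disks they bound have measures in $(0.499,0.5)$ and $(\frac1{289},\frac1{25})$. All three complementary regions of these circles thus have measure less than $\frac12$. So $x\in\delta^{-1}\tV(\Gamma)$ as well.

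\section{Twisting}\label{twisting}

We now describe the automorphisms we use, and unwrap limits with connected limit set. A {\em re-marking} is a representation $\theta:\Gamma\to\hG$ such that
\begin{itemize}
\item $\theta=\lim\rho_j\circ\phi_j$ along a subsequence, for some automorphisms $\phi_j$ of $\Gamma$; and
\item on each generalized web subgroup of $\Gamma$, $\theta$ is conjugation by an element of $\hG$.
\end{itemize}
A re-marking is discrete and faithful. We may replace $\Gamma$ by $\theta(\Gamma)$ and $\rho_j$ by $\rho_j\phi_j\theta^{-1}$, without changing $\hG$. In this sense a composition of re-markings is a re-marking.

The following construction is a version of the bending cocycle of \cite{em}. Let $\Gamma$ act on an oriented tree $T$, with finitely many orbits of edges, in which each vertex is a source or a sink. Suppose that we are given $t_e\in\hG$ for each edge $e=(u,w)$, directed from $u$ to $w$, such that
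\begin{equation}\label{data}
t_{ge}=gt_eg^{-1}\ \text{ for }g\in\Gamma,\qquad t_e^{(j)}\in\Gamma_u\ \text{ for large }j.
\end{equation}
Fix a vertex $v_0$. Define $D(v)\in\hG$ by $D(v_0)=1$ and $D(w)=D(u)t_e$ for each edge $e=(u,w)$. The associated {\em twist} is $\theta(g)=D(gv_0)g$.

\begin{lemma}\label{twist}
We have $D(gv)g=\theta(g)D(v)$ for all $g$ and $v$. Thus $\theta$ is a homomorphism, equal on $\Gamma_v$ to conjugation by $D(v)$. There are automorphisms $\phi_j$ of $\Gamma$ with $\rho_j\circ\phi_j\to\theta$. On $\Gamma_v$, $\phi_j$ is conjugation by $D(v)^{(j)}$ for large $j$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{twist}]
The two sides of the identity agree at $v_0$ and satisfy the same recursion along edges. This proves the first two sentences.

Choose representatives $e$ of the orbits of edges. If $t_e\ne1$, then $\Gamma_e$ centralizes $t_e$ and so is finitely generated. Hence $s_e=t_e^{(j)}$ centralizes $\Gamma_e$ for large $j$, and we may put $s_{ge}=gs_eg^{-1}$. The same construction, applied to the $s_e$, gives elements $D_j(v)\in\Gamma$ and an endomorphism $\phi_j$ of $\Gamma$. Clearly $\rho_j(D_j(v))\to D(v)$ and $\rho_j\circ\phi_j\to\theta$.

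Define $f(v)=D_j(v)v$, so that $f(gv)=\phi_j(g)f(v)$. Since $s_e$ fixes $u$, the map $f$ takes $e=(u,w)$ to the edge $D_j(w)e$. It is therefore bijective on the edges at a sink. At the source $u$, it takes $ge$ to $D_j(u)gs_ee$ for $g\in\Gamma_u$. This is also a bijection, as $s_e$ centralizes $\Gamma_e$. So $f$ is an automorphism of $T$, and it preserves each orbit. Since $\phi_j$ is the identity on $\Gamma_{v_0}$ and induces a bijection of $\Gamma/\Gamma_{v_0}$, it is an automorphism. For the remaining finitely many $j$, take $\phi_j$ to be the identity.
\end{proof}

Our trees come from a standard construction (see \cite{tree}). Let $\cal F$ be a family of at least two disjoint subcontinua, possibly points, of a locally connected continuum. Suppose that any two members are separated by only finitely many others. A {\em chamber} is a maximal subfamily no two of whose members are separated by a member of $\cal F$. Joining each member to the chambers that contain it gives a tree $T({\cal F})$, whose edges we direct from members to chambers. A member separates two others exactly when it lies between them in the tree. The edges at a member $Y$ correspond to those complementary components of $Y$ which contain a member.

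\begin{proposition}\label{connected}
If $\Lambda$ is connected, there is a re-marking $\theta$, defined along the whole sequence, such that $\theta(\Gamma)$ has connected limit set and is unwrapped.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{connected}]
By Theorem \ref{mult}, we may assume that $P$ is non-empty, and hence dense in $\Lambda$. Fix an invariant system of disjoint horoballs for $\Gamma$. Suppose that $r\in P$ separates $p,q\in P$ in $\Lambda$. In the coordinates at $r$, the points $p$ and $q$ lie in different bands, so $|p-q|$ is bounded below. The geodesic joining them thus passes within a uniform distance of the horoball at $r$. Both ends of this geodesic run into horoballs of the system, so there are only finitely many such $r$. We may therefore form $T=T(P)$, using separation in $\Lambda$. By Lemma \ref{bands}(1), $T$ has finitely many orbits of edges, and $\Gamma_p$ fixes each edge at $p$.

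For a chamber $v$ and $r\in P$, let $E_r$ be the component of $\Lambda-\{r\}$ containing $v-\{r\}$. Set
\[\Lambda_v=\bigcap_{r\in P}(E_r\cup\{r\}).\]
This set is compact, and $\Lambda_v\cap P=v$. An arc of $\Lambda$ with endpoints in $\Lambda_v$ stays in $\Lambda_v$, since it cannot pass twice through any $r$. Both $\Lambda$ and $E_r$ are arcwise connected, and hence so are $\Lambda_v$ and $\Lambda_v-\{r\}$. Also, $v$ is dense in $\Lambda_v$. Indeed, join a point of $\Lambda_v$ to some $q\in P$ by a small arc in $\Lambda$. This arc contains the first vertex after $v$ on the path in $T$ from $v$ to $q$.

Choose one point $p$ in each orbit in $P$, with coordinates as in Section \ref{wrapping}. For each edge $e=(p,v)$, the set $\Lambda_v-\{p\}$ is a band. Choose $t_e\in\hG_p$ so that
\begin{equation}\label{period}
y^-\big(t_e(\Lambda_v-\{p\})\big)\in[0,\eta).
\end{equation}
Extend equivariantly. Then (\ref{data}) holds by Lemma \ref{touch}(3). Let $\theta$ be the twist.

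Let $H$ be a generalized web subgroup of $\Gamma$. Suppose that $h\in H$ translates along an axis in $T$, and let $p\in P$ lie on the axis. The points $h^np$ with $n>0$ lie in one component of $\Lambda-\{p\}$, and those with $n<0$ lie in another. Their limits are fixed points of $h$, and so differ from $p$. Then $\Lambda(H)-\{p\}$ is disconnected, which is impossible. As $H$ is finitely generated, it fixes a vertex. Hence $\theta$ is a re-marking.

Put $\Gamma'=\theta(\Gamma)$, $\Lambda'=\Lambda(\Gamma')$ and $Z=\bigcup_vD(v)\Lambda_v$. For $p\in v$, the point $D(v)p=D(p)p$ is the fixed point of $\theta(\Gamma_p)$. Thus $Z$ is connected and lies in $\Lambda'$. It is $\Gamma'$-invariant, so it is dense in $\Lambda'$, and $\Lambda'$ is connected. The map $p\mapsto D(p)p$ is injective on $P$, because $\theta$ is faithful and distinct groups $\Gamma_p$ do not commute.

Let $q$ be a parabolic fixed point of rank one in $\Gamma'$ and rank two in $\hG$. By Theorem \ref{mult}, it remains to show that $w(q)<1$. If $q\notin Z$, then $\Lambda'-\{q\}$ is connected, and Lemma \ref{bands}(3) applies.

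Suppose that $q=D(v)p$ with $p\in\Lambda_v$. If $p\notin P$, then $\hG_p=\Gamma_p$ by Lemma \ref{touch}(2). Moreover $p$ determines every $E_r$, so $\Gamma_p$ fixes $v$. Then $\Gamma'_q$ has rank two, a contradiction. So $p\in v$, and $p$ is the unique point of $P$ with $q=D(p)p$. In particular, $D(v')\Lambda_{v'}$ contains $q$ only when $p\in v'$.

It follows that the chambers in each component of $T-\{p\}$ contribute a connected subset of $Z-\{q\}$. Each component of $\Lambda'-\{q\}$ is open in $\Lambda'$, so it meets $Z$. It therefore contains $D(p)t_e(\Lambda_{v'}-\{p\})$ for some edge $e=(p,v')$. Transporting the coordinates at $p$ by $D(p)$, we obtain $w(q)<1$ from (\ref{period}) and Lemma \ref{bands}(3).
\end{proof}

\section{Geometric limits of free factors}\label{factors}

To treat disconnected limit sets, we need to know how the geometric limits of free factors lie in $\hG$. We pass to a diagonal subsequence so that, for each finitely generated $B\subset\Gamma$ and each $\gamma\in\hG$, the condition $\gamma^{(j)}\in B$ is eventually true or eventually false. Then $\{\rho_j(B)\}$ converges geometrically to
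\[B^\infty=\{\gamma\in\hG\mid\gamma^{(j)}\in B\text{ for large }j\},\]
and $B^\infty\cap\Gamma=B$. A free factor $B$ is malnormal in $\Gamma$, and it follows that $B^\infty$ is malnormal in $\hG$. That is, $B^\infty\cap\gamma B^\infty\gamma^{-1}$ is trivial unless $\gamma\in B^\infty$.

Bowditch \cite[Theorem 0.1]{bow} bounds the radius of an embedded ball in the convex core of a hyperbolic $3$-manifold with finitely generated fundamental group, in terms of its topological type. Only finitely many types have a given fundamental group \cite{joh,swarup}, so the bound depends only on the group. Recall also that the boundary of the convex core is a hyperbolic surface whose area is bounded in terms of the group; see \cite{em}. (A two-dimensional core is regarded as having its double for boundary.) The deduction of convergence of limit sets from such bounds goes back to Kerckhoff and Thurston \cite{kt}.

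\begin{lemma}\label{inj}
Let $B\subset\Gamma$ be non-trivial and finitely generated. Then $\Lambda(\rho_j(B))\to\Lambda(B^\infty)$ in the Hausdorff topology. If $B$ is non-abelian, there is $R$ such that each point of $\tC(B^\infty)$ is moved at most $R$ by a non-trivial element of $B^\infty$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{inj}]
If $B$ is abelian, the claim is just the convergence of the fixed points of one element. Otherwise, put $C_j=\tC(\rho_j(B))$ and choose points $o_j\in C_j$ converging to a point $o$. Join $o_j$ by geodesic segments to its images under a fixed finite generating set, and let $Y_j$ be the $\rho_j(B)$-orbit of these segments. Then $Y_j\subset C_j$ is connected, accumulates at every limit point, and stays a bounded distance from $\rho_j(B)o_j$.

Let $y\in\partial C_j$. The shortest essential loop through its image in the surface $\partial C_j/\rho_j(B)$ is simple, and the area bound gives a uniform bound $L$ on its length. We observe:
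\begin{itemize}
\item[$(*)$] If this loop is null-homotopic in $\Hy/\rho_j(B)$, then $d(y,Y_j)\le L$.
\end{itemize}
Indeed, the loop then lifts to a Jordan curve through $y$ on the sphere $\partial C_j\cup\Lambda(\rho_j(B))$, with limit points on both sides. The geodesic cone on this curve from $y$ must therefore meet $Y_j$.

Whether or not the loop is null-homotopic, a non-trivial element of $\rho_j(B)$ moves $y$ a bounded distance. By Bowditch's theorem, the same holds at points of $C_j$ far from $\partial C_j$. So it holds throughout $C_j$, with a bound $R$ independent of $j$. Any limit of points of the $C_j$ is then moved at most $R$ by a non-trivial element of $B^\infty$.

If points of $\Lambda(\rho_j(B))$ accumulate at $z$, this applies along the whole ray from $o$ to $z$. Hence $z\notin\Omega(B^\infty)$. Conversely, fixed points are dense in $\Lambda(B^\infty)$, and each is a limit of fixed points of elements of $\rho_j(B)$. So the limit sets converge. Then $C_j\to\tC(B^\infty)$, which gives the last claim.
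\end{proof}

We will use a familiar property of M\"obius transformations. A divergent sequence has a subsequence which converges to a constant $\xi$, locally uniformly off a point $\zeta$, and both $\xi$ and $\zeta$ are limits of fixed points. For a sequence $\{\rho_j(g_j)\}$ with $g_j\in B$, Lemma \ref{inj} shows that $\xi,\zeta\in\Lambda(B^\infty)$.

\begin{proposition}\label{walls}
Let $A$ be a non-abelian free factor of $\Gamma$.

{\rm (1)} The sets $\gamma\Lambda(A^\infty)$, for $\gamma A^\infty\in\hG/A^\infty$, form a null family.

{\rm (2)} Let $H=\gamma B^\infty\gamma^{-1}$, where $\gamma\in\hG$ and $B$ is a free factor of $\Gamma$. If $\Lambda(H)$ meets $\Lambda(A^\infty)$, then $H\cap A^\infty$ is non-trivial.

{\rm (3)} If $\Lambda(A)$ is connected, so is $\Lambda(A^\infty)$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{walls}]
(1) Suppose that $\gamma\tC(A^\infty)$ meets a given compact set. By Lemma \ref{inj}, $\gamma A^\infty\gamma^{-1}$ contains a non-trivial element from a fixed finite set. By malnormality, that element determines $\gamma A^\infty$.

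(2) Let $x_n$ tend to a common limit point along a ray in $\tC(A^\infty)$. There are a constant $R$ and non-trivial elements $a_n\in A^\infty$ and $b_n\in H$ moving $x_n$ at most $R$. This follows from Lemma \ref{inj}, except that when $H$ is abelian we use an element fixing the endpoint. We take $R$ at least as large as the constant of Lemma \ref{inj} for $A$. After passing to a subsequence, one of three cases occurs.

First, the injectivity radius of $\hN$ at the image of $x_n$ may tend to zero. For large $n$, the elements $a_n$ and $b_n$ then preserve the same lift of a component of the Margulis thin part. So they commute, and $b_n\in A^\infty$ by malnormality.

Second, there may be distinct $u_n\in A^\infty$ with $u_n^{-1}x_n$ bounded. Then $u_n^{-1}b_nu_n=u_m^{-1}b_mu_m$ for some $m\ne n$. Malnormality gives $u_mu_n^{-1}\in H$.

In the remaining case, the injectivity radius is bounded below and $d(x_n,A^\infty o)\to\infty$. We claim that $d(x_n,\partial\tC(A^\infty))\to\infty$. If not, there are points of $\partial\tC(A^\infty)$ which leave every compact subset of $\Hy/A^\infty$, and at which the injectivity radius is bounded below. Take any finite number of them, far from each other and from $o$ in the quotient. For large $j$, approximate them by points on the boundary of the convex core of $\Hy/\rho_j(A)$. By $(*)$, the shortest essential boundary loops at these points are essential in the manifold. The points are therefore centers of disjoint embedded disks of a fixed radius in the boundary surface. This violates the area bound and proves the claim.

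There is a bound $K$, independent of $n$, on the number of elements of $\hG$ moving $x_n$ at most $R$. For large $n$, the claim gives $b_n^{-k}x_n\in\tC(A^\infty)$ for $0\le k\le K$. So each group $b_n^kA^\infty b_n^{-k}$ contains a non-trivial element moving $x_n$ at most $R$. Two of these elements coincide. By malnormality, a non-trivial power of $b_n$ lies in $A^\infty$.

(3) Suppose that disjoint open sets $O_1$ and $O_2$ cover $\Lambda(A^\infty)$ and both meet it. The same is then true of $\Lambda(\rho_j(A))$ for large $j$. Choose triples $Q_j\subset\Lambda(\rho_j(A))$ converging to a triple of distinct points of $\Lambda(A)$. Color $g\in A$ according to which $O_i$ contains the majority of $\rho_j(g)Q_j$. Both colors occur, as one sees from high powers of loxodromic elements. So, along a subsequence, there are $g_j\in A$ and a fixed generator $s$ such that $g_j$ and $g_js$ have different colors.

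If $\{\rho_j(g_j)\}$ subconverges to $\gamma$, both triples converge into the connected set $\gamma\Lambda(A)\subset\Lambda(A^\infty)$. If it diverges, then along a subsequence at least two points of each triple tend to the same point $\xi\in\Lambda(A^\infty)$. Either way the colors eventually agree, a contradiction.
\end{proof}

\section{Klein combination}\label{klein}

In this section we prove the main theorem. Abikoff and Maskit \cite{am} showed that a finitely generated, torsion-free Kleinian group is built by Klein combination from elementary groups and groups with connected limit set. Together with the description of the limit set of a Klein combination \cite[VII.C.2]{maskit}, this gives a decomposition
\[\Gamma=A_1*\cdots*A_m*F\]
in which the components of $\Lambda$ with more than one point are exactly the sets $g\Lambda(A_i)$, one for each $i$ and each coset $gA_i$. We call the conjugates of the $A_i$ the {\em pieces} of $\Gamma$. A non-elementary subgroup with connected limit set lies in a piece. Put
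\[\kappa(\Gamma)=\sum_{i=1}^m(2\rank A_i-1)\le2\rank G.\]

Suppose that $\theta$ is a re-marking and that each $\theta(A_i)$ has connected limit set. Then each $\theta(A_i)$ lies in a piece of $\theta(\Gamma)$. By the Kurosh subgroup theorem, a piece of $\theta(\Gamma)$ has a free decomposition which includes a conjugate of every $\theta(A_i)$ that can be conjugated into it. By Grushko's theorem, $\kappa(\theta(\Gamma))\ge\kappa(\Gamma)$, with equality only if the pieces of $\theta(\Gamma)$ are exactly the images of the pieces of $\Gamma$.

{\em From now on, we assume that $\Gamma$ has been re-marked so as to maximize $\kappa$.} Equality then holds for every such $\theta$.

Apply Proposition \ref{connected} to each sequence $\{\rho_j|_{A_i}\}$, and combine the resulting automorphisms with the identity on $F$. After this re-marking:
\begin{itemize}
\item[(A)] Each piece $A$ is unwrapped in $A^\infty$.
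\end{itemize}
If $\Lambda$ is connected, this says that $\Gamma$ is unwrapped. If $m=0$, then $\Lambda$ is totally disconnected, so its translates do not separate the sphere, and again $\Gamma$ is unwrapped. We exclude these two cases until the proof of Theorem \ref{main}.

A {\em wall} is a set $\gamma\Lambda(A^\infty)$, where $\gamma\in\hG$ and $A$ is a piece. The walls $\Lambda(A^\infty)$ themselves are {\em native}. If $\gamma\Lambda(A_k^\infty)$ meets $\Lambda(A_i^\infty)$, then by Proposition \ref{walls}(2), the groups $A_i$ and $\gamma^{(j)}A_k(\gamma^{(j)})^{-1}$ intersect non-trivially for large $j$. Hence
\begin{equation}\label{disj}
\gamma\Lambda(A_k^\infty)\cap\Lambda(A_i^\infty)\ne\emptyset\quad\Longrightarrow\quad i=k\text{ and }\gamma\in A_i^\infty.
\end{equation}
So the walls form a null family of disjoint continua, and distinct pieces have distinct walls. A non-trivial element of $\hG$ preserves at most one wall, since such a wall contains its fixed points.

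If $b\in\hG$ preserves $\gamma\Lambda(A^\infty)$, then $b^{(j)}$ preserves the native wall $\gamma^{(j)}\Lambda(A^\infty)$ for large $j$. In particular, {\em a wall with non-trivial stabilizer in $\Gamma$ is native.}

Since the family is null, only finitely many walls separate two given walls. Let $\widehat T$ be the tree of walls and chambers, as in Section \ref{twisting}, and let $T$ be the subtree spanned by the native walls. As $\Gamma$ is finitely generated, $T/\Gamma$ is finite. A wall is {\em foreign} if it lies in $T$ and is not native.

The remaining re-markings are twists along trees in which each piece $A$ fixes a vertex $v$. By Lemma \ref{twist}, such a twist is a re-marking, and it replaces $A$ and $A^\infty$ by their conjugates under $D(v)$. It therefore preserves (A), the family of walls, and $\widehat T$. The new native walls are the sets $D(v)\Lambda(A^\infty)$. After each twist we pass to a subsequence as in Section \ref{factors}.

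We first remove the foreign walls. Deleting them and their edges cuts $T$ into subtrees, which we call {\em regions}. Collapse each region of $T$ to a vertex to obtain a tree $S$, and direct its edges from regions to foreign walls. Edge stabilizers in $S$ are trivial, so the stabilizer $\Gamma_v$ of each region $v$ is a free factor of $\Gamma$.

\begin{lemma}\label{fold}
Suppose that there is a foreign wall. Then there are an edge $e=(v,W)$ of $S$ and $t\in(\Gamma_v)^\infty$ such that either $tW$ is a wall in the region $v$, or $(v,tW)$ is an edge of $S$ outside the orbit of $e$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{fold}]
Suppose not. We will use the foreign walls to play ping-pong with $\rho_j(\Gamma)$.

Fix a region $v$ and put $B=\Gamma_v$. Let $W_1,\dots,W_r$ represent the $B$-orbits of walls adjacent to $v$ in $S$. Suppose that a non-trivial $b\in B^\infty$ preserves $W_a=\gamma\Lambda(A^\infty)$. For large $j$, the element $b^{(j)}\ne1$ preserves both $v$ and the native wall $\gamma^{(j)}\Lambda(A^\infty)$, so this wall lies in $v$. Hence $\gamma^{(k)}(\gamma^{(j)})^{-1}\in B$ for all large $j$ and $k$. Then $\gamma^{(k)}\gamma^{-1}\in B^\infty$ takes $W_a$ to a wall in $v$, contrary to our assumption.

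Thus each $W_a$ has trivial stabilizer in $B^\infty$. By our assumption, the sets $tW_a$, for $t\in B^\infty$ and $1\le a\le r$, are pairwise disjoint. By Proposition \ref{walls}(2), they miss $\Lambda(B^\infty)$.

Next we perturb the walls. Choose a representative of each $\Gamma$-orbit of foreign walls. If $g$ carries a representative to $W$, put $\sigma_W^j=\rho_j(g)g^{-1}$, which tends to the identity. Let $U(v,W)$ be the component of $\rs-W$ corresponding to an edge $(v,W)$, and set
\[W^j=\sigma^j_WW,\qquad U^j(v,W)=\sigma_W^jU(v,W),\qquad K^j(v,W)=\rs-U^j(v,W).\]
These sets are $\rho_j$-equivariant; for instance, $(gW)^j=\rho_j(g)W^j$.

\medskip\noindent
{\em Claim.} There is $\epsilon>0$ such that, for all large $j$, all $a$, and all $W\ne W_a$ adjacent to $v$, the set $W^j$ lies in $U^j(v,W_a)$ and has spherical distance at least $\epsilon$ from $W_a^j$.
\medskip

Given $g_j\in B$ and an index $c$, we may pass to a subsequence so that one of two things happens. Either $\rho_j(g_j)\to t\in B^\infty$ and $(g_jW_c)^j\to tW_c$, or $\rho_j(g_j)$ diverges and $(g_jW_c)^j$ shrinks to a point of $\Lambda(B^\infty)$. The limit meets $W_a$ only if $t=1$ and $c=a$, in which case $g_j=1$ for large $j$. This proves the distance bound. By equivariance, the sets $W^j$ with $W$ adjacent to $v$ are pairwise disjoint for large $j$.

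Fix a finite symmetric generating set of $B$ containing $1$. Call distinct walls $gW_a$ and $gsW_b$ {\em neighbors} when $g\in B$ and $s$ is a generator. Any two walls adjacent to $v$ are joined by a chain of neighbors. For large $j$, each neighbor $sW_b$ of $W_a$ satisfies $(sW_b)^j\subset U^j(v,W_a)$, since $sW_b\subset U(v,W_a)$.

Moreover, for large $j$, no $W^j$ with $W$ adjacent to $v$ separates $W_a^j$ from $(sW_b)^j$. Such separating sets would have diameter bounded below, so they would subconverge to some $tW_c$, distinct from $W_a$ and $sW_b$. This wall would separate $W_a$ from $sW_b$, and so would lie in the region $v$, contrary to our assumption. By equivariance, $W_a^j$ separates no perturbed pair of neighbors. Following a chain without repetitions from $W_a$ to $W$ now proves the claim.

There are finitely many orbits of regions. So for large $j$, and any distinct edges $(u,W)$ and $(u,W')$ of $S$, we have $W^j\subset U^j(u,W')$ and $(W')^j\subset U^j(u,W)$. Since $K^j(u,W')$ is connected, it follows that $K^j(u,W')\subset U^j(u,W)$. Along an embedded path $X_0,v_1,X_1,\dots,v_n,X_n$ in $S$, we therefore have
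\[K^j(v_{i+1},X_{i+1})\subset U^j(v_{i+1},X_i)\subset K^j(v_i,X_i).\]
So $X_n^j$ lies in $K^j(v_1,X_1)$. This set misses $X_0^j$, and its boundary lies in $X_1^j$.

Fix the foreign wall $X_0$. It has finitely many adjacent regions, and we apply the claim to each, with $X_0$ among the representatives. We find that for large $j$ and all $g\in\Gamma-\{1\}$, the distance from $\rho_j(g)X_0^j$ to $X_0^j$ exceeds a positive constant. But some non-trivial $\alpha\in\hG$ preserves $X_0$, and both $X_0^j$ and $\rho_j(\alpha^{(j)})X_0^j$ converge to $X_0$. This is a contradiction.
\end{proof}

\begin{proposition}\label{noforeign}
After finitely many twists, there are no foreign walls.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{noforeign}]
Take $e=(v,W)$ and $t$ from Lemma \ref{fold}. Put $t_{ge}=gtg^{-1}$, assign the identity to all other edges of $S$, and let $\theta$ be the twist. For each edge $e'=(u,X)$ of $S$, the wall $D(X)X=D(u)t_{e'}X$ lies in, or is adjacent to, the subtree $D(u)u$ of $\widehat T$. So the subtrees $D(u)u$ and the walls $D(X)X$ together span a connected subgraph of $\widehat T$ with no further vertices. The walls in the subtrees $D(u)u$ are exactly the native walls of $\theta(\Gamma)$. Hence each foreign wall of $\theta(\Gamma)$ is in the image of the equivariant map $X\mapsto D(X)X$.

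If $tW$ lies in $v$, then $D(W)W$ is native for $\theta(\Gamma)$. Otherwise $W'=tW$ is a foreign wall different from $W$, and $D(W)W=D(v)W'=D(W')W'$. If $W'\notin\Gamma W$, two orbits have been identified. If $W'=gW$, then $\theta(g)\ne1$ preserves $D(W)W$, which is therefore native. In each case the number of orbits of foreign walls decreases.
\end{proof}

It remains to position the other pieces correctly with respect to the $A^\infty$-translates of $\Lambda(A)$. Let $U$ be a component of $\Omega(A^\infty)$. For $\gamma\in A^\infty$, let $\Delta_\gamma(U)$ be the component of $\gamma\Omega(A)$ containing $U$. We say that $U$ is {\em visible from $A$} if $\Delta_\gamma(U)$ meets $\Lambda(A)$ for every $\gamma\in A^\infty-A$.

\begin{proposition}\label{visible}
Suppose that there are no foreign walls. After one more twist, there are still none, and for each piece $A$, every component of $\Omega(A^\infty)$ containing a native wall is visible from $A$.
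\end{proposition}

\begin{proof}[Proof of Proposition \ref{visible}]
Choose an edge $e$ in each $\Gamma$-orbit of edges of $T$. Let $W=\Lambda(A^\infty)$ be its wall, and $U$ the corresponding component of $\Omega(A^\infty)$. Write $\Delta_\gamma=\Delta_\gamma(U)$. We apply Section \ref{limits} to $\{\rho_j|_A\}$.

If $\Delta_\gamma\subset\Delta_1$, then $\Delta_\gamma$ contains $U$ and misses $\Lambda(A)$. This bounds the diameter of $\gamma\Lambda(A)$ from below, so by Lemma \ref{touch}(1) it happens for only finitely many cosets $\gamma A$. Among these, choose one with $\Delta_\gamma$ minimal under inclusion. If $\beta\in A^\infty$ and $\Delta_\beta$ misses $\gamma\Lambda(A)$, then $\Delta_\beta\subset\Delta_\gamma$, so the two domains are equal. Their infinite boundary lies in $\beta\Lambda(A)\cap\gamma\Lambda(A)$, so $\beta A=\gamma A$ by Theorem \ref{known}. Thus $\gamma^{-1}U$ is visible from $A$.

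We can choose $\gamma$ within its coset so that it centralizes $\Gamma_e\subset A$. This is clear if $\Gamma_e$ is trivial, or if $\gamma\in A$. Otherwise, the fixed points of the non-trivial elements of $\Gamma_e$ lie in
\[\overline U\cap\Lambda(A)\subset\partial\Delta_\gamma\cap\Lambda(A)\subset\gamma\Lambda(A)\cap\Lambda(A).\]
The last set is then a single parabolic fixed point, and by Lemma \ref{touch}(2) we may take $\gamma$ to fix it.

Put $t_e=\gamma^{-1}$ and extend equivariantly. Then (\ref{data}) holds; let $\theta$ be the twist. The map $x\mapsto D(x)x$ from $T$ to $\widehat T$ takes each edge $e$ at $W$ to the edge $D(W)t_ee$. It takes the wall of each piece $A$ to the wall of $\theta(A)=D(W)AD(W)^{-1}$, so it is injective on walls. Its image is a subtree whose walls are exactly the native walls of $\theta(\Gamma)$. Hence there are no foreign walls. The edges of the image at $D(W)W$ correspond to the components $D(W)t_eU$, and these are visible from $\theta(A)$.
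\end{proof}

\begin{theorem}\label{main}
Let $G$ be finitely generated, torsion-free and non-abelian. Suppose that $\{\rho_j\}\subset{\cal D}(G)$ has algebraic limit $\rho$ and that $\{\rho_j(G)\}$ has geometric limit $\hG$. After passing to a subsequence, there are automorphisms $\phi_j$ of $G$ such that $\{\rho_j\circ\phi_j\}$ converges to some $\rho'\in{\cal D}(G)$ whose image is unwrapped in $\hG$. In particular, the visual core of $\Hy/\rho'(G)$ embeds in $\Hy/\hG$ under the covering map.

Whenever $\rho(H)$ is a generalized web subgroup of $\rho(G)$, the restrictions $\rho|_H$ and $\rho'|_H$ are conjugate by an element of $\hG$. If $\rho(G)$ has connected limit set, no subsequence is needed.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{embed}, it suffices to find a re-marking with unwrapped image. If $\rho(G)$ has connected limit set, Proposition \ref{connected} provides one. Otherwise, maximize $\kappa$ and arrange (A). In the two cases excluded above, we are done. In the remaining case, apply Propositions \ref{noforeign} and \ref{visible}. We show that the resulting group $\Gamma$ is unwrapped.

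Let $\gamma\in\hG-\Gamma$. A closed subset of the sphere separates two points only if one of its components does \cite{newman}. Also, the union $Z$ of the limit sets of the pieces is dense in $\Lambda$. So it suffices to show, for each piece $A$, that $\gamma\Lambda(A)$ does not separate $Z$.

If the wall $\gamma\Lambda(A^\infty)$ is not native, it lies outside $T$. All native walls then lie in one component of its complement. Hence $Z$ lies in one component of $\gamma\Omega(A)$.

If this wall is native, then by (\ref{disj}) we may multiply $\gamma$ on the left by an element of $\Gamma$ so that $\gamma\in A^\infty-A$. By (A), only one component $\Delta$ of $\gamma\Omega(A)$ meets $\Lambda(A)$. The limit set of any other piece lies in a component $U$ of $\Omega(A^\infty)$ which is visible from $A$. So $U\subset\Delta_\gamma(U)=\Delta$. Thus $Z-\gamma\Lambda(A)\subset\Delta$, as required.
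\end{proof}

\noindent{\bf Remarks:}
(1) The automorphisms cannot be omitted. This is shown by the examples of \cite{books} when the limit set is connected, and by Remark (2) of Section \ref{wrapping} when it is not.

(2) We do not know whether the subsequence is ever necessary when the limit set is disconnected.

\begin{thebibliography}{99}
\small
\bibitem{am} W. Abikoff and B. Maskit, Geometric decompositions of Kleinian groups, {\em Amer. J. Math.} 99 (1977).
\bibitem{agol} I. Agol, Tameness of hyperbolic 3-manifolds, arXiv:math/0405568.
\bibitem{books} J. W. Anderson and R. D. Canary, Algebraic limits of Kleinian groups which rearrange the pages of a book, {\em Invent. Math.} 126 (1996).
\bibitem{cores} J. W. Anderson and R. D. Canary, Cores of hyperbolic 3-manifolds and limits of Kleinian groups, {\em Amer. J. Math.} 118 (1996).
\bibitem{vis} J. W. Anderson and R. D. Canary, The visual core of a hyperbolic 3-manifold, arXiv:math/9903075.
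\bibitem{accs} J. W. Anderson, R. D. Canary, M. Culler and P. B. Shalen, Free Kleinian groups and volumes of hyperbolic 3-manifolds, {\em J. Differential Geom.} (1996).
\bibitem{acm} J. W. Anderson, R. D. Canary and D. McCullough, The topology of deformation spaces of Kleinian groups, {\em Ann. of Math.} 152 (2000).
\bibitem{tree} B. H. Bowditch, {\em Treelike structures arising from continua and convergence groups}, Mem. Amer. Math. Soc. 139 (1999).
\bibitem{bow} B. H. Bowditch, An upper bound for injectivity radii in convex cores, {\em Groups Geom. Dyn.} 7 (2013), 109--126.
\bibitem{bbcl} J. Brock, K. Bromberg, R. Canary and C. Lecuire, Convergence and divergence of Kleinian surface groups, arXiv:1407.4439.
\bibitem{bbcm} J. Brock, K. Bromberg, R. Canary and Y. Minsky, Windows, cores and skinning maps, arXiv:1601.05482.
\bibitem{cg} D. Calegari and D. Gabai, Shrinkwrapping and the taming of hyperbolic 3-manifolds, {\em J. Amer. Math. Soc.} 19 (2006).
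\bibitem{em} D. B. A. Epstein and A. Marden, Convex hulls in hyperbolic space, a theorem of Sullivan, and measured pleated surfaces, in London Math. Soc. Lecture Note Ser. 111 (1987).
\bibitem{joh} K. Johannson, {\em Homotopy Equivalences of 3-Manifolds with Boundaries}, Lecture Notes in Math. 761 (1979).
\bibitem{jm} T. J\o rgensen and A. Marden, Algebraic and geometric convergence of Kleinian groups, {\em Math. Scand.} 66 (1990).
\bibitem{kt} S. Kerckhoff and W. Thurston, Non-continuity of the action of the modular group at Bers' boundary of Teichm\"uller space, {\em Invent. Math.} 100 (1990).
\bibitem{maskit} B. Maskit, {\em Kleinian Groups}, Springer, 1988.
\bibitem{mcm} C. McMullen, Complex earthquakes and Teichm\"uller theory, {\em J. Amer. Math. Soc.} 11 (1998).
\bibitem{mj} M. Mj, Cannon--Thurston maps for surface groups, {\em Ann. of Math.} 179 (2014).
\bibitem{newman} M. H. A. Newman, {\em Elements of the Topology of Plane Sets of Points}, 2nd ed., Cambridge University Press, 1951.
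\bibitem{stallings} J. Stallings, Topology of finite graphs, {\em Invent. Math.} 71 (1983).
\bibitem{swarup} G. A. Swarup, On a theorem of Johannson, {\em J. Pure Appl. Algebra} 18 (1980).
\end{thebibliography}

\end{document}
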